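\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{note}{Note}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The Heesch number in $\mathbb{E}^2$ is unbounded\\ for similar copies of a topological disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For congruent copies of a closed topological disc in the plane, it is not known whether finite Heesch numbers are bounded, nor whether the tiling problem is decidable. We answer both questions in the negative when the copies may be rescaled. For every set of Wang tiles, we construct one unmarked topological disc with rectifiable boundary whose tilings by similar copies encode exactly the Wang tilings. All sizes are allowed, but the disc admits only two of them in any tiling. It follows that, for similar copies, there are also discs with arbitrarily large isohedral numbers, with any prescribed finite number of tilings, and with countably infinitely many tilings.

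\emph{Mathematics Subject Classification (2020):} 52C20, 05B45, 03D35, 28A80

\emph{Keywords:} Heesch number; Heesch's problem; undecidability; similar copies; isohedral number; $\sigma$-morphic tile
\end{abstract}

\section{Introduction}

Let $T$ be a closed topological disc. An attempt to tile the plane with copies of $T$ can start from one copy and add complete layers around it, called \emph{coronas}. The \emph{Heesch number} of $T$ \cite{heesch68} records how many coronas the best such attempt achieves, and \emph{Heesch's problem} asks whether its finite values have an upper bound. For congruent copies, the value $2$ was reached by Fontaine \cite{fontaine}, the value $5$ by Mann \cite{mann}, and the current record $6$ by Ba\v si\'c \cite{basic21}. Three other old questions have the same flavor (see \cite{gs,bds}). Can the tiles be forced into arbitrarily many, but finitely many, transitivity classes? Is there, for every $m$, a disc with exactly $m$ tilings? Is there a disc with countably infinitely many tilings?

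Answers are known once some part of the setting is given up. Finite Heesch numbers are unbounded in the hyperbolic plane \cite{tarasov}, for sets of several figures \cite{basic15}, and, by a recent construction of Ba\v si\'c \cite{basic26}, in $\E^3$. Ba\v si\'c, D\v zuklevski and Slivkov\'a \cite{bds} studied all four questions for several prototiles, for disconnected tiles, for colored tiles and in higher dimensions, and answered them in most of these variants.

The situation is much the same for decidability. After Berger \cite{berger} proved the tiling problem undecidable, the number of shapes needed in the plane was brought down to five by Ollinger \cite{ollinger}, to three by Demaine and Langerman \cite{dl3}, and to two by Stade \cite{stade}. One shape suffices if it carries matching rules \cite{stade}, if it is three-dimensional \cite{dlcube}, or if it is disconnected \cite{dlplane}. None of these results applies to a single unmarked disc in the Euclidean plane.

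In the present article we keep the single unmarked disc and the Euclidean plane, and we let the copies be \emph{similar} to the disc. Well-known tilings of this kind are those by two sizes of the Koch snowflake \cite{burns} and by two sizes of Ammann's hexagon (see \cite{akiyama}). We show that they can be as complicated as arbitrary Wang tilings. As a consequence, finite Heesch numbers are unbounded, the tiling problem is undecidable, and the three other questions have affirmative answers.

We stress that the original problems, for congruent copies, are not settled here. Rescaling is, however, used very sparingly. In every tiling by one of our discs, all the tiles are congruent except for some small ones, which have one common size, do not touch each other, and can be made to occupy an arbitrarily small proportion of the plane.

The idea is the following. Stade \cite{stade} showed that a row of hexagons, subject to suitable matching rules, can simulate Wang tiles. Following Demaine and Langerman \cite{dl3}, he enforced the rules by bumps and nicks, with a second, tiny tile filling the nicks that remain empty. We give every bump and every nick the shape of the entire figure, so that the figure serves as its own filler. The bumps and nicks then carry bumps and nicks of their own, and so on without end. What has to be proved is that a boundary with the same features at infinitely many scales allows no unintended contacts between copies of arbitrary sizes.

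Section \ref{s2} contains the definitions. In Section \ref{s3} we encode Wang tilings by rows of hexagons. The pattern into which the rows are forced is Stade's, and so is the device of letting its horizontal bands pass cyclically through several modes. We use a different, short encoding, with a full proof, because we need an exact correspondence between tilings. In Section \ref{s4} we construct the disc, and in Section \ref{s5} we determine its tilings and prove the main results.

\section{Preliminaries}\label{s2}

A \emph{disc} is a subset of $\E^2$ homeomorphic to a closed circular disc. Throughout the article, a \emph{copy} of a disc $T$ is its image under any similarity, of any ratio, reflections included. A \emph{packing} is a locally finite collection of copies, called \emph{tiles}, with pairwise disjoint interiors. A \emph{tiling} is a packing that covers $\E^2$. A tile of a packing is \emph{surrounded} if it lies in the interior of the union of the packing.

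We say that $T$ \emph{has $h$ coronas} if there is a finite packing, split into $\mathcal C_0=\{T\},\mathcal C_1,\dots,\mathcal C_h$, such that for $1\leqslant i\leqslant h$:
\begin{itemize}
\item every tile of $\mathcal C_i$ meets a tile of $\mathcal C_{i-1}$;
\item the tiles of $\mathcal C_0\cup\dots\cup\mathcal C_{i-1}$ are surrounded in the packing $\mathcal C_0\cup\dots\cup\mathcal C_i$.
\end{itemize}
The supremum of all such $h$ is the \emph{Heesch number for similar copies}, denoted by $H_s(T)$.

Two tilings are counted as the same if a similarity carries one to the other. A disc is \emph{$m$-morphic} if it has exactly $m$ tilings, and \emph{$\sigma$-morphic} if it has countably infinitely many. The similarities that preserve a tiling divide its tiles into orbits. The least number of orbits, over all tilings by $T$, is the \emph{isohedral number} of $T$.

A \emph{Wang set} is a finite nonempty set $W$ of unit squares with colored sides. A \emph{$W$-tiling} is a map $\omega:\Z^2\to W$ such that the east color of $\omega(i,j)$ is the west color of $\omega(i+1,j)$, and its north color is the south color of $\omega(i,j+1)$. We shall use Berger's theorem \cite{berger}: no algorithm decides, given $W$, whether a $W$-tiling exists.

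We also need one standard topological fact.

\begin{lemma}\label{arc}
Let $z$ be an interior point of the union of a packing, and let $\gamma$ be a boundary arc of a tile $A$ that starts at $z$. Then some initial piece of $\gamma$ lies on the boundary of one other tile.
\end{lemma}

\begin{proof}
Only finitely many tiles come near $z$. Every point of $\gamma$ near $z$ is a limit of covered points outside $A$, so it belongs to another tile. Three discs with disjoint interiors have at most two common points, since otherwise we could draw $K_{3,3}$ in the plane. Hence a short initial piece of $\gamma$, with $z$ removed, is partitioned into finitely many relatively closed sets by the other tiles. As it is connected, it lies in one of them.
\end{proof}

\section{A stick of hexagons}\label{s3}

We denote the cells of the regular hexagonal grid by pairs $(x,y)\in\Z^2$, the cell $(x,y)$ having its center at $x+ye^{i\pi/3}$. Its neighbors are obtained by adding $\pm(1,0)$, $\pm(0,1)$ and $\pm(-1,1)$. We call these three directions \emph{horizontal}, \emph{upright} and \emph{oblique}. A \emph{motion} is a symmetry of the grid that is a translation or a rotation.

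A \emph{stick} is a row of $n$ consecutive cells in one of the three directions, with an arrow pointing along the row; the number $n$ will be chosen in a moment. Let $S$ be the stick with the cells $(0,0),\dots,(n-1,0)$ whose arrow points to the right. Every stick equals $gS$ for a unique motion $g$.

Fix a Wang set $W$. A \emph{state} is a triple $(w,r,\varepsilon)\in W\times\Z_3\times\Z_2$, and $r\in\{0,1,2\}$ is its \emph{level}. There is a \emph{left transition} from $(w,r,\varepsilon)$ to $(w',r+1,\varepsilon)$ whenever $w'$ fits to the north of $w$, and a \emph{right transition} from $(w,r,\varepsilon)$ to $(w',r+1,\varepsilon+1)$ whenever $w'$ fits to the east of $w$.

Assign to the states $\sigma$ distinct numbers $v(\sigma)$ of the form $4\cdot5^k$, $k\geqslant1$. By the uniqueness of expansion in base $5$,
\begin{equation}\label{sidon}
\text{equal sums of at most four values of $v$ have the same terms.}
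\end{equation}
Let $M$ be the largest value of $v$, and let $n=24M$. The \emph{label} of a transition $\sigma\to\tau$, where $\sigma$ has level $r$, is
\[
(8r+2)M+v(\tau)-v(\sigma)\qquad\text{or}\qquad(8r+6)M+v(\tau)-v(\sigma),
\]
according to whether the transition is left or right. All labels are divisible by $4$, and by \eqref{sidon} a label determines its transition. Put
\[
J_r=\{x\in\Z:(8r+1)M\leqslant x<(8r+7)M\}\qquad(r=0,1,2),
\]
the index being read modulo $3$. The labels of transitions that start at level $r$ lie strictly between $(8r+1)M$ and $(8r+7)M$, and the left ones are smaller than the right ones.

Finally, we say that an upright stick in the column $x$ \emph{follows the pattern $r$} if its arrow points downward when $r\neq0$ and $x\equiv r\pmod4$, and upward otherwise. The three patterns can be told apart on any four consecutive columns.

Two disjoint sticks that share an edge form a \emph{legal pair} if some motion carries one of them to $S$ and the other to one of the following sticks:
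\begin{itemize}
\item[(R1)] one of the translates $S+(0,1)$, $S+(a-n,1)$ and $S+(c,1)$, where $a$ is the label of a left transition and $c$ is the label of a right transition;
\item[(R2)] a stick with the same cells as $S+(-1,1)$, with either arrow;
\item[(R3)] an upright stick that points upward and contains $(-1,0)$ or $(n,0)$;
\item[(R4)] an upright stick that follows a pattern $r$, and either has the lowest cell $(x,1)$ with $x\in J_r$, or has the highest cell $(x,-1)$ with $n-1-x\in J_{r+1}$.
\end{itemize}
A set of disjoint sticks is a \emph{legal packing} if every two of them that share an edge form a legal pair. It is a \emph{legal tiling} if, in addition, it covers all the cells.

The two cells that would prolong a stick are its \emph{front cells}. If a front cell of $A$ belongs to $B$, we say that $A$ \emph{rests} on $B$. In a legal tiling, $B$ is never parallel to $A$. We call the corresponding end of $A$ \emph{positive} if the line of $B$ is obtained by turning the line of $A$ through $+60^\circ$, and \emph{negative} otherwise. Thus the positive cases are horizontal on upright, upright on oblique, and oblique on horizontal. Positive ends are governed by (R3) and negative ends by (R4), so legal tilings have the following properties.
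\begin{itemize}
\item[(F1)] If two nonparallel sticks share an edge, then one rests on the other.
\item[(F2)] If a negative end rests on $B$, then at least $M$ cells of $B$ lie on either side of its front cell.
\item[(F3)] No three sticks rest cyclically on one another with positive ends. Indeed, the arrow would turn through $60^\circ$ three times and come back reversed.
\end{itemize}

\begin{lemma}\label{wall}
Suppose that, in a legal tiling, a positive end of $A$ rests on $V$. Then every cell of $V$ is a front cell of a stick that is parallel to $A$ and lies on the same side of $V$. Moreover, if $A$ is horizontal and lies to the left of $V$, then the lower end of $V$ is negative.
\end{lemma}

\begin{proof}
After a motion, $V$ has the cells $(0,0),\dots,(0,n-1)$, and $A$ is horizontal and ends at $(-1,y)$. For the first claim it is enough to pass from $y$ to $y\pm1$.

Let $y<n-1$. The stick covering $(-1,y+1)$ is not upright, by (F2). It is not oblique either, by (F1), since its line would meet the line of $A$ in the cell $(0,y)$ of $V$. So it is horizontal.

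Let $y>0$, and let $B$ cover $(-1,y-1)$. Again $B$ is not upright. If $B$ is oblique, then it rests on $A$ at $(-2,y)$ and contains $(0,y-2)$. This forces $y=1$, so that $V$ rests on $B$, contrary to (F3). So $B$ is horizontal.

Finally, if the lower end of $V$ were positive, then $(0,-1)$ would belong to an oblique stick. That stick would rest on the horizontal stick ending at $(-1,0)$, again contrary to (F3).
\end{proof}

Consider a \emph{band} of $n$ consecutive horizontal rows of cells. A \emph{brick} in this band is a stack of $n$ horizontal sticks, each obtained from the one below by the translation $(0,1)$. A \emph{joint} is a maximal block of consecutive upright sticks, each spanning the band. A \emph{brick wall} is a tiling divided into bands, each of which is an alternating sequence of bricks and joints, such that each joint rests on one brick below it and on one brick above it, and each brick carries exactly one joint on its top and one on its bottom.

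\begin{lemma}\label{bricks}
After a suitable motion, every legal tiling is a brick wall in which all horizontal sticks point to the right.
\end{lemma}

\begin{proof}
Let us call a pair of horizontal sticks of the second or the third kind in (R1) a \emph{link}. If an oblique stick rests on one side of a horizontal stick, then by Lemma \ref{wall} oblique sticks occupy all the $n+1$ cells along that side, except for an outermost one. Therefore, no oblique stick rests on a side that takes part in a link or on which an upright stick rests. We draw two conclusions; both remain valid after a half-turn.

First, suppose that an upright stick rests from above on a horizontal stick $C$, which we may assume to have the cells of $S$. Extend it to a maximal block of upright sticks resting on $C$, in the columns $a\leqslant x<c$. By (F2), $M\leqslant a<c\leqslant n-M$. The sticks covering $(a-1,1)$ and $(c,1)$ are neither upright nor oblique, so they are horizontal and rest on the block. By Lemma \ref{wall} and (R1), they are the lowest sticks of two bricks. Their shifts $a-n$ and $c$ relative to $C$ differ from $0$ and $-1$, so both form links with $C$.

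Second, each stick of a link has a front cell alongside the other stick. The stick covering that cell is not horizontal, so it rests on the other stick, and hence it is upright.

By Lemma \ref{wall}, some end in the tiling is negative. After a motion, an upright stick thus rests on a horizontal one. Applying the two conclusions in turn, to the left and to the right, we obtain joints alternately above and below one horizontal line, with bricks between them. They fill the two bands along this line in the required way. By the last claim of Lemma \ref{wall} and its half-turned version, the first stick of every joint has a negative lower end, and the last one has a negative upper end. So the argument can be repeated along the next line below and the next line above, and the whole tiling is a brick wall.

By (R1), all horizontal sticks point the same way. A half-turn, if needed, makes them point to the right.
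\end{proof}

We index the bricks of a wall by $\Z^2$, so that the brick $(i,j)$ has the brick $(i,j+1)$ on its upper left and the brick $(i+1,j)$ on its upper right. The joint between the latter two then lies under the brick $(i+1,j+1)$.

Given a $W$-tiling $\omega$, we build a wall $L(\omega)$ as follows. Give the brick $(i,j)$ the state $(\omega(i,j),i+j,i)$. Its two upper neighbors are reached by a left and a right transition, say with labels $a$ and $c$, and we place them at the horizontal shifts $a-n$ and $c$. The two routes from $(i,j)$ to $(i+1,j+1)$ give the same total shift, by the form of the labels. All horizontal sticks point to the right, and all bricks begin in columns divisible by $4$. The joint above a brick of level $r$ has the positive width $c-a$, and we let it follow the pattern $r$.

Let $\Lambda=\{(i,j)\in\Z^2:3\mid i+j,\ 2\mid i\}$. This is a lattice of index $6$.

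\begin{lemma}\label{code}
Each $L(\omega)$ is a legal tiling, and every legal tiling is the image of some $L(\omega)$ under a motion. The motions that carry $L(\omega)$ to $L(\omega')$ are translations, and they correspond exactly to the vectors of $\Lambda$ that shift $\omega$ to $\omega'$.
\end{lemma}

\begin{proof}
In $L(\omega)$, contacts between horizontal sticks fall under (R1), and contacts within a joint under (R2). Within a band, a brick touches only the outermost sticks of two joints. These lie in columns congruent to $0$ or $3$ modulo $4$, so they point upward and (R3) applies. The remaining contacts are between a joint and the bricks below and above it.

To examine these, consider a joint in any wall whose links obey (R1). Let $S$ be the top stick of the brick below it, let $a$ and $c$ be the labels of the two links of that stick, and let $a'$ and $c'$ be the left and the right label of the two links of the stick above the joint. The horizontal shift of the latter stick is $s=a-n+c'=c+a'-n$. Hence
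\begin{equation}\label{width}
c-a=c'-a'.
\end{equation}
The joint occupies the columns $a\leqslant x<c$, and for these $x$ the number $n-1-(x-s)$ runs through $a',\dots,c'-1$. Since $4\mid s$, since the joint has at least four columns, and since the intervals $J_r$ are separated, (R4) holds at both ends of the joint if and only if, for some $r$, the transitions labeled $a$ and $c$ start at level $r$, those labeled $a'$ and $c'$ start at level $r+1$, and the joint follows the pattern $r$. In particular, $L(\omega)$ is legal.

Now take any legal tiling, placed as in Lemma \ref{bricks}. Around a joint, let $a$, $c$, $c'$, $a'$ be the labels of the transitions
\[
\gamma\to\alpha,\qquad\gamma'\to\beta,\qquad\alpha'\to\delta,\qquad\beta'\to\delta',
\]
respectively. Then \eqref{width} reads
\[
v(\gamma)+v(\beta)+v(\alpha')+v(\delta')=v(\gamma')+v(\alpha)+v(\beta')+v(\delta).
\]
Here $\gamma,\gamma'$ have level $r$, the states $\alpha,\alpha',\beta,\beta'$ have level $r+1$, and $\delta,\delta'$ have level $r+2$. By \eqref{sidon}, we get $\gamma=\gamma'$, $\delta=\delta'$ and $\{\beta,\alpha'\}=\{\alpha,\beta'\}$. Since $\gamma=\gamma'$, the states $\alpha$ and $\beta$ differ in their last components, so $\alpha=\alpha'$ and $\beta=\beta'$.

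Thus the four links of every brick assign it the same state. After a shift of the indices, which is unique modulo $\Lambda$, the state of the brick $(i,j)$ has the form $(\omega(i,j),i+j,i)$. Then $\omega$ is a $W$-tiling, and our tiling is a translate of $L(\omega)$.

Finally, the sticks of the bricks are exactly the sticks with positive ends. So a motion carrying $L(\omega)$ to $L(\omega')$ preserves the direction of their arrows, and is a translation. It preserves labels, hence states, and therefore it shifts the indices by a vector of $\Lambda$ that takes $\omega$ to $\omega'$. Conversely, every such vector gives a translation, because the states determine the relative positions of the bricks.
\end{proof}

\begin{lemma}\label{strip}
If $W$ tiles the strip $1\leqslant i\leqslant2q$, $j\in\Z$, then some legal packing covers a rhombus of $qn\times qn$ cells.
\end{lemma}

\begin{proof}
Carry out the construction of $L(\omega)$ only for the bricks of the strip and the joints between them. Each of these joints has a brick below and a brick above it, and the packing is legal as before. Every band is covered along at least $2qn$ consecutive columns, and the first of these columns moves by less than $n$ from one band to the next. So any $q$ consecutive bands are covered along $qn$ common columns.
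\end{proof}

\section{From a stick to a disc}\label{s4}

We begin by deforming the edges of the grid. Regard an edge as the segment $[-\frac12,\frac12]$ of a coordinate axis. Replace $[0.15,0.2]$ by the other two sides of a triangle above it with base angles $1^\circ$ and $2^\circ$; we call this pair of sides a \emph{tooth}. Replace $[0.25,0.3]$ by the other three sides of a rectangle above it of height $0.02$; we call this a \emph{step}. Modify the negative half so that the result is symmetric under the half-turn about $0$. When this is done to all edges, with the same handedness, the deformed grid is still invariant under all motions.

Motions act transitively on the teeth, and the three corners of a tooth form a scalene triangle. Therefore,
\begin{equation}\label{rigid}
\text{a similarity that carries a tooth of the grid to a tooth of the grid is a motion.}
\end{equation}

Let $P$ be the polygon formed by the deformed cells of $S$, and let $e_1,\dots,e_N$ be the edges of the grid on its boundary. On the edge between $(n-1,0)$ and $(n,0)$, one of the two steps points out of $P$. Let $b$ be the top side of that step. Apart from $b$ itself, $P$ lies strictly on one side of the line through $b$, while the center $z_0$ of the cell $(n,0)$ lies on the other side. Choose a convex polygon $K$ that has $b$ as a side and contains $P\setminus b$ in its interior.

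For $1\leqslant i\leqslant N$ and $j=\pm1,\dots,\pm N$, let $p(i,j)$ be the point of $e_i$ at the signed distance of $\frac{j}{10N}$ edge lengths from its midpoint, measured counterclockwise around $P$. These \emph{sites} lie on the straight middle piece of the edge, and motions transfer them to all the edges of the grid. Surround the sites by closed circular neighborhoods of one common radius. We take the radius so small that the neighborhoods are pairwise disjoint, contain no center of a cell, and meet the deformed grid only in a diameter, and that those on the boundary of $P$ lie in the interior of $K$.

Let $\lambda>0$. At each site on the boundary of $P$ there are two orientation-preserving similarities $\varphi$ of ratio $\lambda$ that carry $b$ to a segment of the edge centered at the site. For small $\lambda$, one of them puts $\varphi(K)$ outside $P$, and we call it a \emph{bump}; the other puts $\varphi(K)$ inside $P$, and we call it a \emph{nick}. Let $\Phi$ consist of
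\begin{itemize}
\item the bump at $p(i,i)$, for every $i$;
\item the nick at $p(i,-j)$, whenever there is a legal pair $S$, $gS$ with $ge_j=e_i$.
\end{itemize}
We take $\lambda$ so small that $|\Phi|\lambda<1$ and that, for each $\varphi\in\Phi$, the set $\varphi(K\cup\{z_0\})$ lies inside the neighborhood of its site.

Let $\Gamma_0$ be the boundary arc of $P$ complementary to $b$. Let $\Gamma_{k+1}$ be obtained from $\Gamma_0$ by replacing each segment $\varphi(b)$, $\varphi\in\Phi$, with $\varphi(\Gamma_k)$. For a word $u=\varphi_1\dots\varphi_k$ over $\Phi$, possibly empty, we write $\varphi_u=\varphi_1\circ\dots\circ\varphi_k$.

\begin{lemma}\label{disc}
The arcs $\Gamma_k$ converge to a simple rectifiable arc $\Gamma$, and $\Gamma\cup b$ bounds a disc $T\subseteq K$. This disc is obtained from $P$ by attaching $\varphi(T)$ for every bump $\varphi\in\Phi$, cutting out $\varphi(T)$ for every nick $\varphi\in\Phi$, and taking the closure.
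\end{lemma}

\begin{proof}
The arc $\Gamma_k$ arises from $\Gamma_{k-1}$ by replacing $\varphi_u(b)$ with $\varphi_u(\Gamma_0)$, for all words $u$ of length $k$. Parametrize the arcs so that this changes the parametrization only on the closed interval $I_u$ that corresponded to $\varphi_u(b)$, and so that $I_u$ has length at most $2^{-k}$. From then on, $I_u$ is always mapped into $\varphi_u(K)$. The parametrizations therefore converge uniformly. The lengths of the arcs are at most $(1-|\Phi|\lambda)^{-1}$ times the length of $\Gamma_0$, so the limit is rectifiable.

Given two different parameters, let $u$ be the longest word such that $I_u$ contains both. The sets $\varphi_u\varphi(K)$, $\varphi\in\Phi$, are disjoint from each other and from the rest of $\varphi_u(\Gamma_0)$, which is never changed. Hence the two parameters have different images, and $\Gamma$ is simple. Apart from its endpoints, $\Gamma$ lies in the interior of $K$, so $\Gamma\cup b$ is a Jordan curve.

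Finally, $\Gamma$ is obtained from $\Gamma_0$ by replacing each $\varphi(b)$ with $\varphi(\Gamma)$. As an oriented curve, the boundary of $T$ is thus the boundary of $P$, plus the boundaries of $\varphi(T)$ for the bumps, minus those for the nicks. The last claim follows by taking winding numbers.
\end{proof}

From now on, we also use the words bump and nick for the corresponding sets $\varphi(T)$. Let $A=f(T)$, where $f$ is a similarity. The sets $X=f\varphi_u(T)$, each considered together with the map $f\varphi_u$, are the \emph{parts} of $A$, and the length of $u$ is the \emph{depth} of $X$. A part is \emph{full} if $u$ contains an even number of nicks, and \emph{hollow} otherwise. The \emph{cells} and the \emph{teeth} of $X$ are the images under $f\varphi_u$ of the cells of $P$ and of the teeth on the boundary of $P$. The teeth of all the parts of $A$ are called teeth of $A$, and those of depth $0$ are its \emph{main teeth}.

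We shall use the following properties.
\begin{itemize}
\item[(a)] In the interior of $f\varphi_u(K)$, the disc $A$ agrees with $X$ if $X$ is full, and with the closure of the complement of $X$ if $X$ is hollow. This follows from Lemma \ref{disc} by induction on the depth. In particular, the teeth of $X$ lie on the boundary of $A$. Each tooth of $A$ belongs to only one part of $A$.
\item[(b)] The centers of the cells of $X$, and the teeth of the grid that separate two cells of $X$, lie in the interior of $X$. Indeed, $T$ agrees with $P$ outside the neighborhoods of the sites.
\item[(c)] If $X$ is full and has positive depth, then $f\varphi_u(z_0)$ lies in the interior of $A$. Indeed, write $u=u'\varphi$. The point $\varphi(z_0)$ lies in the neighborhood of the site of $\varphi$, on the side opposite to $\varphi(K)$. So it is interior to $T$ if $\varphi$ is a bump, and exterior to $T$ if $\varphi$ is a nick. The part given by $u'$ is full in the first case and hollow in the second, and (a) applies.
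\item[(d)] Call a boundary point \emph{regular} if the disc is polygonal near it. The angle at a regular point is a multiple of $30^\circ$, except at the corners of teeth, where it differs from $180^\circ$ by $1^\circ$, $2^\circ$ or (at the apex) $3^\circ$. If a straight boundary segment starts at a point, then that point is regular. Indeed, any nonregular boundary point of $T$ is an inner point of the arcs $\varphi_u(\Gamma)$ for arbitrarily long words $u$, and the boundary turns through a right angle at both ends of each such arc.
\end{itemize}

\begin{lemma}\label{fit}
Let $g$ and $g'$ be motions. The discs $gT$ and $g'T$ have disjoint interiors if and only if the sticks $gS$ and $g'S$ are disjoint and either share no edge or form a legal pair.

If $\{gS\}$ is a legal packing, then the discs $gT$, together with those of their nicks that are not occupied by bumps, form a packing by copies of $T$ that covers all the deformed cells of the sticks.
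\end{lemma}

\begin{proof}
If the sticks have a common cell, then the discs overlap, by (b). Otherwise, an overlap can only come from a bump on a common edge $ge_i=g'e_j$. The two discs traverse this edge in opposite directions, so the bump of $g'T$ stands at the site $gp(i,-j)$. The motion $g^{-1}g'$ is determined by $i$ and $j$. Hence, if the pair is legal, $gT$ has a nick at this site, and the nick coincides with the bump; if the pair is not legal, there is no nick, and the bump overlaps $gT$. The same holds with the two discs interchanged.

In a legal packing, then, every nick either coincides with a bump of a neighbor or is empty. The empty nicks are pairwise disjoint copies of $T$, and they are all that remains uncovered in the cells of the sticks.
\end{proof}

\section{Teeth, tilings and coronas}\label{s5}

We now consider an arbitrary packing by copies of $T$, of arbitrary sizes, and fix for each tile a similarity that carries $T$ to it. By \eqref{rigid}, two parts that have a common tooth are placed on the same grid and differ by a motion of that grid.

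\begin{lemma}\label{tooth}
Every tooth of a surrounded tile $A$ is a tooth of exactly one other tile.
\end{lemma}

\begin{proof}
Let $z$ be a regular boundary point of $A$. By Lemma \ref{arc}, a side of $A$ at $z$ begins along the boundary of another tile. By (d), that tile is also regular at $z$. We repeat the argument with its second side, and so on. Thus $z$ is enclosed by polygonal corners whose angles add up to $360^\circ$. At most two of them are corners of teeth, and all the other angles are multiples of $30^\circ$. Consequently, if one tile has a corner of a tooth at $z$, then exactly two tiles meet at $z$, both have a corner of a tooth there, and the two angles differ from $180^\circ$ by the same amount.

Apply this to the apex of the given tooth. We obtain a unique other tile with the apex of a tooth at the same point, and the sides of the two teeth run along each other. Follow such a pair of sides until one of them ends. At that point one of the two tiles has a corner of a tooth, so the other has one as well. Hence both sides end there, and the teeth coincide.
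\end{proof}

\begin{lemma}\label{hollow}
If a full part $X$ of a tile $A$ and a hollow part $Y$ of another tile $B$ have a common tooth, then $X$ and $Y$ are images of $T$ under the same similarity.
\end{lemma}

\begin{proof}
By (a), near the tooth $A$ lies on the side of $X$, while $B$ lies on the side opposite to $Y$. So $X$ and $Y$ lie on the same side, and they have a common cell. If $X$ also had a cell not belonging to $Y$, then some edge between two cells of $X$ would be a boundary edge of $Y$. A tooth on this edge would lie in $B$ and, by (b), in the interior of $A$, which is impossible. Thus $X$ and $Y$ have the same cells.

It remains to exclude the possibility that they differ by a half-turn. In that case, a boundary edge plays the role of $e_i$ for $X$ and of $e_j$ for $Y$, where $j\neq i$. The bump of $X$ on this edge stands at the site $p(j,i)$ of $Y$, where $Y$ has no bump. By (a), the outer half of the neighborhood of that site belongs to $B$. So the bump overlaps $B$, a contradiction.
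\end{proof}

\begin{lemma}\label{full}
Every full part $X$ of positive depth of a surrounded tile $A$ is a hollow part of another tile.
\end{lemma}

\begin{proof}
Write $X=f\varphi_u(T)$, and take a tooth on the edge between $X$ and the cell with center $f\varphi_u(z_0)$. By Lemma \ref{tooth}, it is a tooth of a part $Y$ of another tile $B$. If $Y$ were full, it would lie on the other side of the tooth and would thus contain that cell. The center of the cell would then be interior to $B$, by (b), and to $A$, by (c). So $Y$ is hollow, and Lemma \ref{hollow} applies.
\end{proof}

Call a tile \emph{small} if one of its main teeth is a tooth of a hollow part of another tile, and \emph{large} otherwise. By Lemma \ref{hollow}, a small tile coincides with that hollow part. We call the other tile its \emph{host}.

\begin{lemma}\label{large}
The host of a small tile is large. If a large tile $A$ and all the tiles that meet it are surrounded, then every main tooth of $A$ is a main tooth of another large tile.
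\end{lemma}

\begin{proof}
Suppose that $B=f(T)$ is the host of $A$, and that $C$ is the host of $B$. The interior of $A$ lies inside $f(K)$ and outside $B$. By (a), applied to $C$, it is contained in $C$. This is impossible, as $A$ and $C$ have different sizes and so are different tiles.

Now let $A$ be as in the second claim. A main tooth of $A$ is a tooth of a part $Y$ of exactly one other tile $B$, and $Y$ is full because $A$ is large. If $Y$ had positive depth, then by Lemma \ref{full} it would be a hollow part of a tile other than $B$. The same would hold if $Y$ had depth $0$ and $B$ were small. That other tile would have our tooth, so it would be $A$. But in $A$ the tooth belongs only to the part of depth $0$, which is full. Hence $Y=B$, and $B$ is large.
\end{proof}

To bound $H_s(T)$ from below, we use the same observation as in \cite{basic26}. If a packing by tiles of diameter at most $D$ covers a circle of radius greater than $hD$, together with its interior, then $H_s(T)\geqslant h$. Indeed, let $\mathcal C_0$ consist of a tile that contains the center, and let $\mathcal C_i$ consist of all new tiles that meet $\mathcal C_{i-1}$. The tiles of $\mathcal C_0,\dots,\mathcal C_{h-1}$ stay within the distance $hD$ of the center, so the conditions for coronas are satisfied.

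We can now describe all the tilings by $T$.

\begin{theorem}\label{sim}
Let $W$ be a Wang set, let $\lambda>0$ be sufficiently small, and let $T$ be the disc constructed from them.
\begin{itemize}
\item[(i)] The tilings by similar copies of $T$, up to similarity, are in bijection with the $W$-tilings, up to shifts by $\Lambda$. Each of them, after rescaling, consists of congruent copies of $T$ and $\lambda T$.
\item[(ii)] We have $H_s(T)=\infty$ if and only if there is a $W$-tiling.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{fit}, every legal tiling yields a tiling by copies of $T$ of these two sizes. Conversely, take any tiling by copies of $T$. By Lemma \ref{large}, it contains a large tile, and after a similarity we may assume that this tile is $T$. By the same lemma and \eqref{rigid}, whenever $g$ is a motion and $gT$ is a large tile, every cell adjacent to $gS$ belongs to the stick of another such tile. So these sticks cover the grid, and by Lemma \ref{fit} they form a legal tiling.

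Every remaining tile lies in one of the empty nicks. Let $Y$ be an empty nick. By Lemma \ref{tooth}, a tooth of $Y$ is a tooth of some tile $B\subseteq Y$. No tooth of $B$ is larger than its main teeth, so $B$ is at least as large as $Y$, and thus $B=Y$. Our tiling is therefore the one given by Lemma \ref{fit}.

A similarity between two such tilings carries the largest teeth to the largest teeth, so by \eqref{rigid} it is a motion. Moreover, no nontrivial motion preserves $T$: only a half-turn preserves the cells of $S$, and it moves the bumps to sites that have none. Hence the similarities between two such tilings are exactly the motions between their legal tilings. The claim now follows from Lemma \ref{code}.

(ii) If there is a $W$-tiling, then $H_s(T)=\infty$, by (i) and the observation above. Conversely, suppose that $T$ has $h$ coronas, $h\geqslant3$. For $i<h$, a tile of $\mathcal C_i$ is surrounded and meets only tiles of $\mathcal C_0,\dots,\mathcal C_{i+1}$. So the second claim of Lemma \ref{large} applies to all large tiles in $\mathcal C_0,\dots,\mathcal C_{h-2}$.

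The central tile or its host is large. Consider the grid of this large tile. By induction on $d\leqslant h-2$, every cell within $d$ steps of its stick belongs to the stick of a large tile from $\mathcal C_0,\dots,\mathcal C_{d+1}$ placed on this grid. By Lemma \ref{fit}, these sticks form a legal packing. If $h$ can be arbitrarily large, then legal packings cover arbitrarily large neighborhoods of a fixed cell. As each cell can be covered in only finitely many ways, K\"onig's lemma gives a legal tiling, and Lemma \ref{code} gives a $W$-tiling.
\end{proof}

It only remains to choose suitable Wang sets.

\begin{theorem}\label{main}
For similar copies of a single closed topological disc with rectifiable boundary in $\E^2$, the following hold.
\begin{itemize}
\item[(i)] For every positive integer $h$, there is a disc $T$ with $h\leqslant H_s(T)<\infty$.
\item[(ii)] It is undecidable whether a disc tiles the plane. Here the disc is given, as in Section \ref{s4}, by a polygon and finitely many similarities, with algebraic coordinates and coefficients.
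\item[(iii)] Finite isohedral numbers are unbounded.
\item[(iv)] There is an $m$-morphic disc for every positive integer $m$, and there is a $\sigma$-morphic disc.
\end{itemize}
\end{theorem}

\begin{proof}
In (i), (iii) and (iv), every Wang tile will have a color of its own on both its north and its south side. The columns of a $W$-tiling are then constant, and we specify a Wang tile by the pair of its west and east colors.

(i) Let $W$ consist of the tiles $(i-1,i)$, $1\leqslant i\leqslant12h$. There is no $W$-tiling, so $H_s(T)<\infty$ by Theorem \ref{sim}. On the other hand, $W$ tiles a strip of width $12h$. By Lemmas \ref{strip} and \ref{fit}, a packing by tiles of diameter less than $2n$ covers a rhombus of $6hn\times6hn$ cells. This rhombus contains a circle of radius $\frac{\sqrt3}4(6hn-1)>2hn$. Therefore, $H_s(T)\geqslant h$.

(ii) The polygon $P$, a suitable rational $\lambda$ and the set $\Phi$ can be computed from $W$. By Theorem \ref{sim}, $T$ tiles the plane if and only if there is a $W$-tiling, and this is undecidable by Berger's theorem.

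(iii) Let $W$ consist of the tiles $(i-1,i)$, where $i\in\Z_k$. There are $W$-tilings, and each of them is invariant under a sublattice of $\Lambda$ of finite index. By Lemma \ref{code} and the proof of Theorem \ref{sim}, every tiling by $T$ has finitely many orbits of bricks, and hence of tiles. Its symmetries preserve the states of the bricks, and all $k$ Wang tiles occur in these states. So the isohedral number is finite and at least $k$.

(iv) If $W$ consists of the tiles $(i,i)$, $1\leqslant i\leqslant m$, then the $W$-tilings are the $m$ constant maps, and $T$ is $m$-morphic. Now let $W$ consist of the tiles $(0,0)$, $(0,1)$, $(1,1)$, $(1,2)$ and $(2,2)$. Then the $W$-tilings correspond to the nondecreasing maps $\Z\to\{0,1,2\}$. There are countably many of these, and infinitely many up to shifts, since the value $1$ can be taken any number of times. So $T$ is $\sigma$-morphic.
\end{proof}

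\begin{note}
All the packings constructed above use only two sizes, so Theorem \ref{main} also holds for congruent copies of the two similar discs $T$ and $\lambda T$. The small tiles are pairwise disjoint, and those hosted by one large tile have at most $|\Phi|\lambda^2$ times its area, which tends to $0$ with $\lambda$. The infinitely many sides of $T$ are essential to the method, since a polygon cannot have a nick of its own shape. We do not know whether the theorem holds for polygons.
\end{note}

\end{document}
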